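# The splitting of the invariant manifolds of $L_3$ in the RPC3BP to all orders. Hill's problem and the Stokes constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Restricted Planar Circular 3-Body Problem with small mass ratio $\mu$, the stable and unstable manifolds of the Lagrange point $L_3$ are exponentially close. Baldomá, Giralt and Guardia gave a formula for their distance with relative error $O(1/|\log\mu|)$.

We obtain an asymptotic expansion of the splitting to all orders. The relative error of the leading term is exactly of order $\mu^{1/3}$. The leading constant is a Stokes constant of Hill's problem. We express it as the limit of an explicit increasing sequence and prove, without computer assistance, that it lies between $1.70$ and $2.15$. This corrects the value $1.63$ reported earlier, which comes from an inner equation containing a sign error.

## 1 Introduction

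The Restricted Planar Circular 3-Body Problem (RPC3BP) describes a massless particle attracted by two primaries, of masses $1-\mu$ and $\mu$, which move on circles in the plane of the particle. In a frame rotating with the primaries, its Hamiltonian is
$$h(q,p)=\frac{\|p\|^2}{2}-(q_1p_2-q_2p_1)-\frac{1-\mu}{d_1}-\frac{\mu}{d_2},$$
where $d_1=\|q-(\mu,0)\|$ and $d_2=\|q-(\mu-1,0)\|$.

We study the equilibrium $L_3$, located at $q=(1+O(\mu),0)$. Its eigenvalues are $\pm\sqrt{21\mu/8}\,(1+O(\mu))$ and $\pm i(1+O(\mu))$, see [Sze67]. The invariant manifolds associated with $L_3$ bound the regions of practical stability around $L_4$ and $L_5$ [SSST13]. Their splitting is also the starting point for the construction of chaotic coorbital motions in [BGG23b].

### 1.1 The unstable and stable manifolds of $L_3$

Let $(r,\theta,R,G)$ be symplectic polar coordinates, and fix $0<\theta_*<\arccos(\frac12-\sqrt2)$. Consider the branches of the unstable and stable manifolds of $L_3$ that go around $L_5$. We denote by $P^{\mathrm u},P^{\mathrm s}\in\mathbb R^3$ the values of $(r,R,G)$ at their first crossings with the section $\{\theta=\theta_*,\ r>1\}$.

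The main result of Baldomá, Giralt and Guardia [BGG22, BGG23a] reads
$$\|P^{\mathrm s}-P^{\mathrm u}\|=\sqrt[3]{4}\,\mu^{1/3}e^{-A/\sqrt\mu}\left[|\Theta|+O\!\left(\frac1{|\log\mu|}\right)\right],\tag{1.1}$$
where
$$A=\int_0^{\frac{\sqrt2-1}{2}}\frac{2}{1-x}\sqrt{\frac{x}{3(x+1)(1-4x-4x^2)}}\,dx\approx0.177744$$
and $\Theta$ is the Stokes constant of an inner equation. They found $|\Theta|\approx1.63$ numerically. Together with Capiński, they later gave a computer assisted proof that $\Theta\ne0$ [BCGG23].

We prove the following theorem.

**Theorem 1.1.** *There exist numbers $\Theta_k\in\mathbb C$ and $\omega_k\in\mathbb R$, independent of $\theta_*$, a number $u_*>0$, and vectors $\mathbf v_k\in\mathbb C^3$ with $\mathbf v_0=(1,-i,0)$, such that for every $N\ge0$, as $\mu\to0$,*
$$P^{\mathrm s}-P^{\mathrm u}=\sqrt[3]{4}\,\mu^{1/3}e^{-A/\sqrt\mu}\left[\operatorname{Re}\left(e^{-i\psi_N}\sum_{k=0}^N\Theta_k\mu^{k/3}\sum_{j=0}^N\mathbf v_j\mu^{j/2}\right)+O\big(\mu^{\frac{N+1}3}\big)\right],\tag{1.2}$$
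*where*
$$\psi_N=\frac{u_*}{\sqrt\mu}-\frac59(\pi-\theta_*)+\log\mu\sum_{k=1}^N\omega_k\mu^k .$$
*Moreover, $\Theta_0$ is real and*
$$1.70<\Theta_0<2.15,\qquad \operatorname{Re}\Theta_1>\tfrac13 .\tag{1.3}$$

Since $\|\operatorname{Re}(a\mathbf v_0)\|=|a|$ for $a\in\mathbb C$, the case $N=1$ gives the optimal error term in (1.1).

**Corollary 1.2.** *As $\mu\to0$,*
$$\|P^{\mathrm s}-P^{\mathrm u}\|=\sqrt[3]{4}\,\mu^{1/3}e^{-A/\sqrt\mu}\left[\Theta_0+(\operatorname{Re}\Theta_1)\,\mu^{1/3}+O(\mu^{1/2})\right],$$
*and both coefficients are strictly positive.*

**Remark 1.3.** The bound $\Theta_0>1.70$ is incompatible with the value $1.63$. The discrepancy comes from the choice of a square root; we refer to the arXiv versions of the papers.

In the notation of [BGG22], the separatrix satisfies $\lambda_h-\pi\approx3\alpha_+(u-iA)^{2/3}$. The continuation of the distance $\sqrt{2+2\cos\lambda_h}=2\cos(\lambda_h/2)$ is therefore $\approx-3\alpha_+(u-iA)^{2/3}$, in agreement with Theorem 3.1 there. Section 4.2 of that paper uses the opposite root. This reverses the sign of the term $\frac13U^{-2/3}\big((1+\mathcal J)^{-1/2}-1\big)$ in the inner Hamiltonian, which is also the Hamiltonian studied in [BCGG23].

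Our proofs use neither that inner equation nor (1.1). Corollary 1.2 confirms that (1.1) holds with a nonzero constant, which is the form quoted in [BGG23b].

### 1.2 Exponentially small splitting and Stokes constants

The use of an inner equation near a complex singularity of the separatrix goes back to Lazutkin [Laz84]. For the standard map, an expansion of the splitting to all orders was proposed in [GLS94] and proved in [Gel99]. Such an expansion gives a lower bound only when a Stokes constant is known to be nonzero.

Stokes constants govern the growth of the coefficients of formal solutions, see [HM93]. For some maps their nonvanishing follows from a sign property of those coefficients [Sur94, GS01]. We follow this idea. In our case the nonlinearity has terms of both signs, and the negative ones have to be absorbed by derivatives of the positive ones.

The averaged separatrix, its singularities and the constant $A$ are due to [BGG22]. Our coordinates are a blow-up of the singularity; blow-up in complex time is used for delayed Hopf bifurcations in [HKSW16]. Hill's problem is the classical model for coorbital encounters, see [HP86].

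### 1.3 Strategy of the proof

The proof has five steps.

- **A.** We reduce the flow on the energy level of $L_3$ to one planar equation, valid both near the singularity and away from it.
- **B.** We solve boundary value problems for this equation on the two sides of the singularity, with $\nu=\mu^{1/3}$ as a complex parameter. Cauchy estimates in $\nu$ produce all the constants $\Theta_k$.
- **C.** We compare the invariant manifolds with these solutions and obtain (1.2).
- **D.** We express $\Theta_0$ and $\operatorname{Re}\Theta_1$ through formal solutions of Hill's problem and of its variational equation.
- **E.** We prove (1.3) by coefficientwise inequalities.

Section 2 states the results of these steps, and Sections 3–6 contain the proofs.

## 2 Main results

### 2.1 The separatrix

Put $\varepsilon=\sqrt\mu$. In the slow time $u=\varepsilon t$, the averaged system is
$$\frac{d\lambda}{du}=-3\Lambda,\qquad \frac{d\Lambda}{du}=-V'(\lambda),\qquad V(\lambda)=1-\cos\lambda-\frac1{2\cos(\lambda/2)} .$$
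Let $\sigma=(\lambda_h,\Lambda_h)$ be its homoclinic solution with $\lambda_h>0$ and $\Lambda_h(0)=0$. It satisfies $V(\lambda_h)+\frac12=\frac32\Lambda_h^2$. We define $u_*>0$ by $\lambda_h(u_*)=\theta_*$, and set
$$s=A+iu,\qquad s_*=A+iu_*,\qquad x=s^{2/3},\qquad c=(27/2)^{1/3}.$$
The next lemma is a variant of Theorem 2.2 and Proposition 2.3 of [BGG22].

**Lemma 2.1.** *There are $A'>A$ and $A''>0$ such that $\sigma$ extends holomorphically to each of the domains*
$$\mathcal P^{\mathrm s}=\{|\operatorname{Im}u|<A\}\cup\{\operatorname{Re}u>0,\ 0\le\operatorname{Im}u<A'\}\cup\{\operatorname{Re}u>-A'',\ A<\operatorname{Im}u<A'\}$$
*and $\mathcal P^{\mathrm u}=\{-\bar u:u\in\mathcal P^{\mathrm s}\}$. On these domains $\cos(\lambda_h/2)\neq0$, and $\Lambda_h$ vanishes only at $u=0$. Near $s=0$, the function $\phi=\pi-\lambda_h$ is a convergent power series in $x$ with real coefficients, and*
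$$\phi(x)=cx\left(1-\tfrac c2x+O(x^2)\right).\tag{2.1}$$

Fix a small $s_0>0$. Let $\Gamma^\pm$ be the polygonal path in the $s$-plane with successive vertices
$$-s_0,\quad \pm is_0,\quad s_0,\quad s_*,\quad s_*+s_0 .$$
In the variable $u$, these paths lie in $\mathcal P^{\mathrm s}\setminus\{0\}$ and $\mathcal P^{\mathrm u}\setminus\{0\}$ respectively. For objects carrying a sign $\pm$, fractional powers are continued from the positive axis through the upper or lower half-plane respectively.

Let $\mathcal K$ be the union of the disc $|x|\le s_0^{2/3}$ and the image in the $x$-plane of the last two sides of $\Gamma^\pm$. The functions $\beta=\frac29\partial_x\phi$ and $\sin(\phi/2)/x$ are holomorphic and nonzero near $\mathcal K$.

### 2.2 The reduced equation

Let $\Omega$ be the function $r^2/2+(1-\mu)/d_1+\mu/d_2$ minus its value at $L_3$, and let $v=r\dot\theta=G/r-r$. On the energy level of $L_3$,
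$$\dot r=R,\qquad \dot R=\mathcal F:=\frac{v^2}r+2v+\partial_r\Omega,\qquad R^2+v^2=2\Omega .\tag{2.2}$$
Put $S=s/\varepsilon$, $\tau=1/S$ and $\nu=\mu^{1/3}$. Then
$$x=\nu S^{2/3},\qquad \mu=\tau^2x^3,\qquad \gamma:=\varepsilon\Lambda_h=i\tau x\beta(x).$$
We take $S$ as independent variable, and define $z=(z_1,z_2)$, $\zeta=2+z_1+z_2$ and $g$ by
$$\theta=\pi-\phi(x),\qquad r=1+\gamma\zeta,\qquad R=i\gamma(z_2-z_1),\qquad v=-\frac{3\gamma r}{g}.\tag{2.3}$$
On functions of $(x,\tau)$, the derivative $'=d/dS$ acts as $\tau(\frac23x\partial_x-\tau\partial_\tau)$. We write $J=\operatorname{diag}(-1,1)$ and $z^*=(\bar z_2,\bar z_1)$.

**Proposition 2.2.** *On the branch where $g$ is close to $1$, system (2.2) becomes*
$$z'=F(z,x,\tau),\qquad i\,dt=g(z,x,\tau)\,dS,\tag{2.4}$$
*with $F$ and $g$ holomorphic near $\{0\}\times\mathcal K\times\{0\}$. Moreover:*

1. *$F=Jz+O(|z|^2+|\tau|)$ and $g=1-\frac23(z_1+z_2)+O(|z|^2+|\tau|)$.*
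2. *$\operatorname{tr}\partial_zF=-2\gamma'/\gamma=\frac23\tau-2(\log\beta)'$.*
3. *For $|x|\le s_0^{2/3}$, one has $F(z^*,\bar x,-\bar\tau)=-F(z,x,\tau)^*$ and $g(z^*,\bar x,-\bar\tau)=\overline{g(z,x,\tau)}$.*
4. *$F(z,0,\tau)$ and $g(z,0,\tau)$ have real Taylor coefficients.*

Equation (2.4) makes sense for complex $\nu$, with $\mu=\nu^3$, as long as $x\in\mathcal K$.

**Proposition 2.3.** *There are formal series in $\tau$,*
$$\hat z=O(\tau),\qquad M=I+O(\tau),\qquad \ell=\operatorname{diag}(\ell_1,\ell_2)=J+O(\tau),$$
*with coefficients holomorphic near $\mathcal K$, such that*
$$\hat z'=F(\hat z,x,\tau),\qquad M'=\partial_zF(\hat z,x,\tau)M-M\ell,\qquad g(\hat z,x,\tau)=1+\tfrac43\gamma+O(\tau^2).$$
*For $N\geq1$, let $z^N,M^N,\ell^N$ be their truncations at degree $N$. Then $E'=\ell_1^NE$ has the solution*
$$E_N=S^{1/3}e^{-S}\frac{\beta(0)}{\beta(x)}\exp\Big(\frac{5i}9\phi(x)+\sum_{j=1}^{N-1}p_j(x)\tau^j+2i\log S\sum_{1\le k<N/2}\omega_k\mu^k\Big),\tag{2.5}$$
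*where the $p_j$ are holomorphic near $\mathcal K$, the $\omega_k$ are real, and neither depends on $N$.*

Since $\mu=\tau^2x^3$, the modulus of $E_N$ is comparable to $|S^{1/3}e^{-S}|$, uniformly in $\nu$.

### 2.3 Solutions near the singularity and their difference

We use the maximum norm on $\mathbb C^2$. In Section 4 we fix a small $\rho>0$ and a large $\kappa$. A solution of (2.4) is called *small* if $|z|\le\rho$. For $L>2\kappa$, put
$$\mathcal D_L^\pm=\big\{S:\ \max(0,2\kappa-|\operatorname{Re}S|)\le\pm\operatorname{Im}S\le L-|\operatorname{Re}S|\big\},\qquad \nu_L=(s_0/L)^{2/3}.$$
Both domains contain the segment $[2\kappa,L]$.

**Theorem 2.4.** *For $|\nu|\le\nu_L$, equation (2.4) has a unique small solution $z_L^\pm$ on $\mathcal D_L^\pm$ with $z_1(-L)=z_2(L)=0$. It is holomorphic in $\nu$.*

*There are constants $C_k$ with the following property. For every $N\ge1$ and all large $L$, at the point $S=L/4$,*
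$$z_L^+-z_L^-=E_N\,M^N\begin{pmatrix}C^L(\nu)\\ O(L^{-N})\end{pmatrix},$$
*where $C^L(\nu)=\sum_k C^L_k\nu^k$ is bounded on $|\nu|\le\nu_L$ uniformly in $L$, and*
$$C_k^L=C_k+O(L^{2k/3-N}),\qquad 0\le k\le N.\tag{2.6}$$

The constants in Theorem 1.1 are
$$\Theta_k=\tfrac{2i}{3}\,C_k .$$
About the invariant manifolds themselves we need only a rough estimate.

**Proposition 2.5.** *For small $\mu>0$, equation (2.4) has solutions $z^{\mathrm s}$ along $\Gamma^+/\varepsilon$ and $z^{\mathrm u}$ along $\Gamma^-/\varepsilon$, both of size $O(\mu^{1/4})$, whose values at $S_*=s_*/\varepsilon$ represent $P^{\mathrm s}$ and $P^{\mathrm u}$.*

### 2.4 Hill's problem and the first two constants

Let $T=it$ and $m=c^{-3}=2/27$. With primes now denoting $d/dT$, Hill's problem takes the form
$$\xi''-2y'+3\xi=w\Phi,\qquad y''-2\xi'=\Phi,\qquad w=\frac\xi y,\qquad \Phi=\frac{m}{y^2(1-w^2)^{3/2}} .\tag{2.7}$$
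We show in Section 6 that it has a unique formal solution
$$y=T^{2/3}\Big(1-\sum_{n\ge1}y_nT^{-2n}\Big),\qquad \xi=\sum_{n\ge0}\xi_nT^{-1/3-2n},\tag{2.8}$$
and that its linearization along (2.8) has a unique formal solution
$$\tilde y=-T^{4/3}\Big(1+\sum_{n\ge1}\tilde y_nT^{-2n}\Big),\qquad \tilde\xi=\sum_{n\ge0}\tilde\xi_nT^{1/3-2n}.\tag{2.9}$$
All the coefficients are rational. We write $\eta=2y'-3\xi=\sum_n\eta_nT^{-1/3-2n}$.

**Theorem 2.6.** *The following limits exist, and*
$$\Theta_0=3\pi\lim_{n\to\infty}\frac{\eta_n}{\Gamma(2n+\frac13)},\qquad \operatorname{Re}\Theta_1=\frac{3\pi c}2\lim_{n\to\infty}\frac{\tilde\xi_n}{\Gamma(2n-\frac13)} .$$

**Theorem 2.7.** *The sequence $3\pi\eta_n/\Gamma(2n+\frac13)$, $n\geq1$, is strictly increasing. Its first two terms are approximately $1.303$ and $1.708$, and its limit is less than $2.15$. Moreover,*
$$\tilde\xi_n\ge\frac{2}{45}\,\frac{\Gamma(2n-\frac13)}{\Gamma(\frac23)},\qquad n\ge1.$$

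These two theorems imply (1.3), because $\pi c/(15\,\Gamma(\frac23))=0.368\ldots$

## 3 The separatrix and the reduced equation

### 3.1 Proof of Lemma 2.1

As in [BGG22], put $q=\cos(\lambda_h/2)$ and $a_\pm=(-1\pm\sqrt2)/2$. For $u>0$, conservation of energy gives
$$u=\int_{a_+}^q\frac1{1-p}\sqrt{\frac{p}{3(p+1)(p-a_+)(p-a_-)}}\,dp,\qquad \Lambda_h^2=\frac4{3q}(1-q)(q-a_+)(q-a_-).$$
The integral is a Schwarz–Christoffel map of the half-plane $\operatorname{Im}q>0$. Let $q$ move leftwards from $1$ through $a_+,0,-1,a_-$, and back to $1$ through infinity. Then $u$ follows the polygon with vertices
$$+\infty,\quad 0,\quad iA,\quad iA-A'',\quad iA'-A'',\quad iA'+\infty,$$
for some $A'>A$ and $A''>0$. This polygon is simple, so the map is conformal onto its interior.

We extend the inverse $q(u)$ by reflection across $(0,\infty)$ and $(0,iA)$. At $u=0$ it is already analytic. On $\mathcal P^{\mathrm s}$ and $\mathcal P^{\mathrm u}$ its values are nonreal or lie in $(0,1)$, and $q=a_+$ only at $u=0$. Taking $\lambda_h=2\arccos q$ proves the first two assertions.

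For small $s>0$,
$$\Big(\frac{d\phi}{ds}\Big)^2=-6\Big(V+\frac12\Big)=\frac6\phi\Big(1-\frac52\phi+O(\phi^2)\Big).$$
Hence $s^{2/3}=c^{-1}\phi\,(1+\frac12\phi+O(\phi^2))$, a convergent series with real coefficients. Inverting it gives (2.1). ∎

### 3.2 Proof of Proposition 2.2

In this proof, $\mathsf h$ stands for any function of $(z,x,\tau)$ holomorphic near $\{0\}\times\mathcal K\times\{0\}$. We have
$$d_2^2=(r-1+\mu)^2+4r(1-\mu)\sin^2(\phi/2),\qquad r-1+\mu=\tau x\,\mathsf h .$$
So the continuation of the positive distance is $d_2=2\sin(\phi/2)(1+\tau\mathsf h)$.

Next,
$$\Omega=\frac{r^2}2+\frac1r-\frac32+\mu\,\Omega_1(r,\theta,\mu)+\frac\mu{d_2},$$
with $\Omega_1$ holomorphic and $\Omega_1(1,\theta,0)=\cos\theta-\frac32$. Using $\mu/\gamma^2=-x/\beta^2$ and $2\mu(V+\frac12)=3\gamma^2$, we obtain
$$\frac{2\Omega}{\gamma^2}=3\zeta^2-3+\tau\mathsf h,\qquad \frac{\partial_r\Omega}\gamma=3\zeta-\frac\mu{d_2^3}\zeta+\tau x\,\mathsf h,\qquad \frac{\mu}{d_2^3}=\tau^2\mathsf h .$$
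The energy relation becomes $9r^2/g^2=2\Omega/\gamma^2+(z_2-z_1)^2$. It defines $g$ holomorphically, with the stated expansion.

Since $\theta'=3i\gamma$ and $\dot\theta=-3\gamma/g$, we have $i\,dt=g\,dS$. Therefore
$$\zeta'=g\,(z_2-z_1)-\frac{\gamma'}\gamma\zeta,\qquad (z_2-z_1)'=-g\frac{\mathcal F}\gamma-\frac{\gamma'}\gamma(z_2-z_1),\tag{3.1}$$
where $\mathcal F/\gamma=3\zeta-6/g+\tau\mathsf h$ and $\gamma'/\gamma=-\frac13\tau+(\log\beta)'$. This proves holomorphy and item 1.

If the energy relation is solved for $G=G(r,R,\theta)$, then $dr/d\theta=-\partial_RG$ and $dR/d\theta=\partial_rG$. This field has zero divergence, so only the scaling by $\gamma$ contributes to the trace. This is item 2.

The substitution in item 3 conjugates $\theta,\mu,\gamma,r,R$, and sends $\gamma'/\gamma$ to minus its conjugate. Thus item 3 follows from (3.1).

Finally, at $x=0$ we have $r=1$,
$$\frac{d_2}x=c\sqrt{1-\tfrac4{81}\tau^2\zeta^2},\qquad \frac{2\Omega}{\gamma^2}=3\zeta^2-\frac{2}{\beta(0)^2}\,\frac{x}{d_2},$$
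which gives item 4. ∎

### 3.3 Proof of Proposition 2.3

The matrix $J$ is invertible and has distinct eigenvalues, and $d/dS$ raises the degree in $\tau$ by one. Hence $\hat z$, $M$ and $\ell$ are uniquely determined by recursion if we require $M-I$ to be off-diagonal.

**The terms of order $\tau$.** It is enough to compute them at a fixed $x\ne0$, in powers of $\varepsilon$. Put $\varrho=r-1=O(\varepsilon)$. For some function $k(\theta)$,
$$2\Omega=3\varrho^2-2\varrho^3-3\gamma^2-2\mu k\varrho+O(\varepsilon^4),\qquad \partial_r\Omega=3\varrho-3\varrho^2-\mu k+O(\varepsilon^3).\tag{3.2}$$
Consequently,
$$(\partial_r\Omega)^2-6\Omega=9\gamma^2-12\varrho^3+O(\varepsilon^4).$$

Along $\hat z$ we have $\varrho=2\gamma+O(\varepsilon^2)$, $v=-3\gamma+O(\varepsilon^2)$, $R=O(\varepsilon^2)$ and $\mathcal F=\dot R=O(\varepsilon^3)$. Thus $2\Omega=v^2+O(\varepsilon^4)$ and $\partial_r\Omega=-2v-v^2+O(\varepsilon^3)$. Substitution gives $v^2=9\gamma^2+12\gamma^3+O(\varepsilon^4)$, that is, $g=1+\frac43\gamma+O(\varepsilon^2)$.

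Using $\partial_rv=\partial_r\Omega/v$, we also find
$$\partial_r\mathcal F=-1-6v-6\varrho+O(\varepsilon^2)=-1+6\gamma+O(\varepsilon^2).$$
The Jacobian of $(r,R)'=-ig\,(R,\mathcal F)$ has zero trace and diagonal entries $O(\varepsilon)$. Up to $O(\varepsilon^2)$, its off-diagonal entries are $-ig$ and $-ig\,\partial_r\mathcal F$. So its eigenvalues are $\mp(1-\frac53\gamma)+O(\varepsilon^2)$. Since $M'=O(\tau^2)$,
$$\ell_1=-1+\tfrac53\gamma-\gamma'/\gamma+O(\tau^2).$$
As $\gamma=\frac i3\phi'$, these terms give the factor $S^{1/3}e^{-S}\beta(0)\beta^{-1}e^{5i\phi/9}$ in (2.5).

**The higher terms.** We have
$$(p_j\tau^j)'=\big(\tfrac23x\partial_xp_j-jp_j\big)\tau^{j+1}.\tag{3.3}$$
On the disc, we can therefore integrate $\ell_1$ term by term, except for the monomials $\rho_kx^{3k}\tau^{2k+1}=\rho_k\mu^k/S$. These integrate to $\rho_k\mu^k\log S$. Each $p_j$ extends along the rest of $\mathcal K$, because it solves a linear equation that is regular for $x\neq0$.

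It remains to show that $\rho_k$ is imaginary for $k\ge1$. Item 3 of Proposition 2.2 and uniqueness give $\ell_2(x,\tau)=-\overline{\ell_1(\bar x,-\bar\tau)}$. So the coefficient of $x^{3k}\tau^{2k+1}$ in $\ell_1+\ell_2$ is $2\operatorname{Re}\rho_k$. On the other hand, item 2 gives
$$\ell_1+\ell_2=\tfrac23\tau-\big(\log(\beta^2\det M)\big)' .$$
By (3.3), a derivative contains no such monomial. Hence $\rho_k=2i\omega_k$ with $\omega_k$ real. The $\omega_k$ depend only on the Taylor series of $F$ at the origin, so they are independent of $\theta_*$. ∎

## 4 The difference between the invariant manifolds

### 4.1 Small solutions

Fix $k_0\ge\sqrt2$ such that $|ds|\le k_0\,d\operatorname{Re}s$ on $\Gamma^\pm$. Choose $\rho$ small and then $\kappa$ large, so that for $|z|\le\rho$, $x\in\mathcal K$ and $|\tau|\le1/\kappa$,
$$\|\partial_zF-J\|\le\frac1{8k_0},\qquad |F(0,x,\tau)|\le\frac\rho{8k_0},\qquad |z^1|\le\rho,\qquad \kappa\geq4k_0 .$$
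For each $N\ge1$ we also fix a sufficiently large $\kappa_N\ge2\kappa$. Implied constants may depend on $N$, but not on $L$, $\nu$ or the path.

A piecewise linear path is *admissible* if it is parametrized by $a=\operatorname{Re}S\in[a_0,a_1]$, and along it $|dS/da|\le k_0$, $|S|\ge\kappa$ and $x\in\mathcal K$. We put $l(S)=\min(a-a_0,a_1-a)$. If $|\nu|\le\nu_L$, every point of $\mathcal D_L^\pm$ lies on an admissible path in $\mathcal D_L^\pm$ from $-L$ to $L$.

**Lemma 4.1.** *Let $z,\tilde z$ be small solutions on an admissible path, and let $\Delta z=z-\tilde z$.*

1. *$\Delta z=O(e^{-l(S)/2})$. If $\Delta z_1(a_0)=\Delta z_2(a_1)=0$, then $\Delta z\equiv0$.*
2. *If $N=1$, or if $|S|\ge\kappa_N$ on the path, then $z=z^N+O(|S|^{-N-1}+e^{-l(S)/2})$.*
3. *If $|\Delta z_2|\le|\Delta z_1|$ at some point, the same holds at all earlier points.*

*Moreover, for $|\nu|\le\nu_L$ and any prescribed values $z_1(-L)$, $z_2(L)$ of modulus at most $\rho/2$, there is a small solution on $\mathcal D_L^\pm$. It is holomorphic in $\nu$.*

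*Proof.* Suppose that $|Z'-JZ|\le|Z|/(8k_0)+f$, where $f\geq0$ and $f(a')\le e^{|a-a'|/2}f(a)$. For $\epsilon>0$, the weight
$$W=\epsilon+f+|Z_1(a_0)|e^{-(a-a_0)/2}+|Z_2(a_1)|e^{-(a_1-a)/2}$$
satisfies the same inequality as $f$. Apply variation of constants, forwards for $Z_1$ and backwards for $Z_2$. This gives
$$\sup\frac{|Z|}W\le1+2k_0+\frac14\sup\frac{|Z|}W,$$
so $Z=O(W)$, and we let $\epsilon\to0$. Item 1 is the case $Z=\Delta z$, $f=0$. Item 2 is the case $Z=z-z^N$, with $f$ a multiple of $|S|^{-N-1}$.

At a point where $|\Delta z_1|=|\Delta z_2|\ne0$, we have $\frac d{da}\log|\Delta z_2/\Delta z_1|\ge2-\frac14>0$. Since $\Delta z$ vanishes either everywhere or nowhere, item 3 follows.

For existence, put $\tilde F=F-Jz$ and consider the map
$$z\mapsto\Big(e^{-S-L}z_1(-L)+\int_{-L}^Se^{S'-S}\tilde F_1\,dS',\quad e^{S-L}z_2(L)+\int_L^Se^{S-S'}\tilde F_2\,dS'\Big),$$
with the prescribed boundary values. Along admissible paths, both integral operators have norm at most $k_0$. Hence the map is a contraction of the ball of radius $\rho$ in the space of continuous functions on $\mathcal D^\pm_L$ that are holomorphic in the interior. ∎

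**Lemma 4.2.** *Let $z,\tilde z$ be small solutions on an admissible path from the real point $\kappa_N$ to a point $S_1$. Assume that along the path both are $z^N+O(|S|^{-N-1})$, and that $|\Delta z_2|\le|\Delta z_1|$. Then $\chi=(E_NM^N)^{-1}\Delta z$ satisfies*
$$\chi=O(1),\qquad \chi_1(S)=\chi_1(S_1)+O(|S|^{-N}),\qquad \chi_2(S)=O\big(|S|^{-N-1}+e^{-\operatorname{Re}(S_1-S)}\big).$$

*Proof.* By the mean value theorem, $\Delta z'=\big(\partial_zF(z^N,x,\tau)+O(|S|^{-N-1})\big)\Delta z$. Proposition 2.3 then gives
$$\chi_1'=O(|S|^{-N-1}|\chi|),\qquad \chi_2'=(\ell_2^N-\ell_1^N)\chi_2+O(|S|^{-N-1}|\chi|).$$
Since $M^N$ is close to $I$, we have $|\chi_2|\le2|\chi_1|$. Also $\chi(\kappa_N)=O(1)$. Gronwall's inequality applied to the first equation gives the first two estimates. The third follows by integrating the second equation backwards, since $\ell^N_2-\ell^N_1=2+O(1/S)$. ∎

### 4.2 Proof of Theorem 2.4

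Existence and uniqueness follow from Lemma 4.1. The second component of $z_L^+-z_L^-$ vanishes at $S=L$. By items 2 and 3 of Lemma 4.1, Lemma 4.2 therefore applies on $[\kappa_N,L/2]$. Defining $C^L(\nu)=\chi_1(L/4)$, we obtain everything except (2.6).

Let $L\le L'\le2L$ and $|\nu|\le\nu_{2L}$. Item 1 of Lemma 4.1 gives
$$z_L^\pm-z_{L'}^\pm=O\big(e^{-(L-|\operatorname{Re}S|)/2}\big)\quad\text{on }\mathcal D_L^\pm .\tag{4.1}$$
At $S=L/4$ this is $O(e^{-3L/8})$, whereas $1/E_N=O(e^{L/4})$. Together with Lemma 4.2, this yields $C^L-C^{L'}=O(L^{-N})$. By Cauchy's estimates, $C_k^L-C_k^{L'}=O(L^{2k/3-N})$. Summing over $L,2L,4L,\dots$ proves that $C_k^L$ converges for $k\le N$, at the rate (2.6).

Replacing $N$ by $N+1$ changes $C^L$ by $O(L^{-N}\log L)$, by (2.5). So the limits $C_k$ do not depend on $N$. They do not depend on $\theta_*$ either: the solutions $z_L^\pm$ involve $F$ only on the disc $|x|\le s_0^{2/3}$, and by uniqueness they are unaffected by the choice of $\rho$ and $\kappa$. ∎

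### 4.3 Proof of Proposition 2.5

Put $\delta=\mu^{1/4}$. With $k(\theta)$ as in (3.2), define $\mathbf w=(\theta,\Lambda,\alpha_1,\alpha_2)$ by
$$G=1+\varepsilon\Lambda,\qquad r=G^2-\mu k(\theta)+\delta^3\alpha_1,\qquad R=-2\mu V'(\theta)+\delta^3\alpha_2 .$$
The equations of motion are $\dot r=R$, $\dot\theta=G/r^2-1$ and
$$\dot G=-\mu V'(\theta)+O(\delta^6),\qquad \dot R=\frac{G^2-r}{r^3}-\mu k(\theta)+O(\delta^6).$$
In the time $u=\varepsilon t$ they become
$$\frac{d\mathbf w}{du}=\Big(-3\Lambda,\ -V'(\theta),\ \frac{\alpha_2}\varepsilon,\ -\frac{\alpha_1}\varepsilon+6\Lambda\alpha_1\Big)+O(\delta).\tag{4.2}$$
The remainder is holomorphic, and its bound is uniform on compact sets where $\cos(\theta/2)\ne0$. Without the remainder, $\mathbf w_0=(\sigma,0,0)$ is a solution. After a translation of size $O(\delta)$, the point $L_3$ is the origin and the remainder vanishes there.

Diagonalize the hyperbolic block, whose eigenvalues are $\pm\sqrt{21/8}$. Consider holomorphic functions on the half-strip $\{\operatorname{Re}u\le-u_0,\ |\operatorname{Im}u|\le A'\}$, with norm $\sup|\mathbf w|e^{-\operatorname{Re}u-u_0}$. We write (4.2) as an integral equation. The unstable component is integrated from $-u_0$, where it is given the same value as that of $\mathbf w_0$. The other components are integrated horizontally from $-\infty$.

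The fast rotation is unitary for real time increments, and $\sqrt{21/8}>1$. Hence the integral operators are bounded independently of $\varepsilon$ and $u_0$. For $u_0$ large and $\delta$ small we get a contraction on a small ball containing $\mathbf w_0$. Its fixed point $\mathbf w^{\mathrm u}=\mathbf w_0+O(\delta)$ is real for real $u$ and parametrizes the unstable manifold.

We continue $\mathbf w^{\mathrm u}$ along horizontal segments of bounded length. Since the rotation is unitary, Gronwall's inequality gives $\mathbf w^{\mathrm u}=\mathbf w_0+O(\delta)$ on compact subsets of $\mathcal P^{\mathrm u}$. There,
$$\theta=\lambda_h+O(\delta),\qquad r=1+2\gamma+O(\delta^3),\qquad R=O(\delta^3),\qquad v=-3\gamma+O(\delta^3).$$
Because $\Lambda_h\ne0$ along $\Gamma^-$, a change of parameter $u\mapsto u+O(\delta)$ makes $\theta=\lambda_h(u)$ exactly. Then $z=O(\delta)$ and $g=1+O(\delta)$ in (2.3).

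Along the real loop, $\theta=\theta_*$ occurs once near $-u_*$, with $r<1$, and once near $u_*$, with $r>1$. So the value at $S_*$ represents $P^{\mathrm u}$. The stable manifold is treated in the same way, starting from $+\infty$. ∎

### 4.4 Proof of the expansion (1.2)

Let $L_0=s_0/\varepsilon$, so that $\nu=\nu_{L_0}$. By the existence and uniqueness statements in Lemma 4.1, $z^{\mathrm s}$ and $z^{\mathrm u}$ extend to small solutions on $\mathcal D^+_{L_0}$ and $\mathcal D^-_{L_0}$. Both are thus defined on the admissible path with vertices $\kappa_N$, $L_0$, $S_*$, $S_*+L_0$.

Put $\Delta z=z^{\mathrm s}-z^{\mathrm u}$. At $S_*$ the quantities $r,R,\gamma$ are real, so
$$\Delta z_2(S_*)=\overline{\Delta z_1(S_*)} .\tag{4.3}$$
By items 2 and 3 of Lemma 4.1, Lemma 4.2 applies from $\kappa_N$ to $S_*$.

Now take $L=\varepsilon^{-1/2}$, so that $\nu/\nu_L=O(\varepsilon^{1/3})$. At $S=L/4$, the solutions $z^{\mathrm s},z^{\mathrm u}$ differ from $z_L^+,z_L^-$ by $O(e^{-3L/8})$. Lemma 4.2, Theorem 2.4 and Cauchy's estimates give
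$$\chi_1(S_*)=C^L(\nu)+O(L^{-N})=\sum_{k=0}^NC_k\nu^k+O(\varepsilon^{N/3}).\tag{4.4}$$

It remains to return to the variables $(r,R,G)$. By (2.3),
$$(r,R,G)=(1,0,1)+\gamma\,\Pi,\qquad \Pi=\Big(\zeta,\ i(z_2-z_1),\ 2\zeta+\gamma\zeta^2-\frac{3r^2}g\Big).$$
Hence $P^{\mathrm s}-P^{\mathrm u}=\gamma\big(\partial_z\Pi(z^N,x,\tau)+O(\varepsilon^{N+1})\big)\Delta z$ at $S_*$.

The first component of $(M^N)^{-1}\Delta z$ is $E_N\chi_1$. Together with (4.3), this determines $\Delta z$ as a real-linear function of $E_N\chi_1$, depending analytically on $\varepsilon$. Every real-linear map $\mathbb C\to\mathbb R^3$ has the form $a\mapsto\operatorname{Re}(a\mathbf v)$. Therefore
$$P^{\mathrm s}-P^{\mathrm u}=\operatorname{Re}\big(2\gamma E_N\chi_1\,\mathbf v^N(\varepsilon)\big)+O(\varepsilon^{N+1}|\gamma E_N|),\tag{4.5}$$
with $\mathbf v^N$ analytic. At $\varepsilon=0$ we have $\partial_z\Pi\,\Delta z=2(\operatorname{Re}\Delta z_1,\operatorname{Im}\Delta z_1,0)$, so $\mathbf v^N(0)=(1,-i,0)$.

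Finally, $\gamma S^{1/3}=i\nu\beta$ and $2\beta(0)=\frac23\sqrt[3]4$. By (2.5),
$$2\gamma E_N(S_*)=\tfrac{2i}3\sqrt[3]4\;\nu\,e^{-A/\varepsilon}\,e^{-i\psi_{\lfloor(N-1)/2\rfloor}}\,\mathsf e_N(\varepsilon),\tag{4.6}$$
with $\mathsf e_N$ analytic and $\mathsf e_N(0)=1$. The Taylor coefficients of $\mathsf e_N\mathbf v^N$ of order less than $N$ do not change when $N$ increases. We call them $\mathbf v_j$. Since $N$ is arbitrary, (4.4)–(4.6) give (1.2) after truncation. ∎

## 5 The Stokes constants and Hill's problem

This section proves Theorem 2.6. We compute modulo $\nu^2$, with jets $f=f^{(0)}+\nu f^{(1)}$. The notation $f=O_*(b)$ means
$$f^{(0)}=O(|b|),\qquad f^{(1)}=O(|S|^{2/3}|b|).$$
By Cauchy's estimates, a holomorphic function that is $O(b)$ on $|\nu|\le\nu_{4|S|}$ has a jet that is $O_*(b)$. We write $\Delta f=f^+-f^-$.

### 5.1 The first two orders in $\nu$

By (4.1), the jets of $z_L^\pm$ converge as $L\to\infty$ to jets $Z^\pm$ that solve (2.4). For $L=4|S|$ the error is $O_*(e^{-3|S|/2})$. Item 2 of Lemma 4.1 and Theorem 2.4, both with $N=1$, give for large $|S|$
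$$Z^\pm=z^1+O_*(S^{-2}),\qquad \pm\operatorname{Im}S\ge0,\tag{5.1}$$
$$\Delta Z=S^{1/3}e^{-S}\left[(C_0+\nu C_1)\frac{\beta(0)}{\beta(x)}e^{5i\phi/9}\binom10+O_*(S^{-1})\right],\qquad S>0.\tag{5.2}$$
Integrating (2.4) over vertical segments of bounded length extends (5.1) to $\pm\operatorname{Im}S\ge-3$. Since $\Delta Z'=(J+O_*(S^{-1}))\Delta Z$, it also extends (5.2) to $|\operatorname{Im}S|\le3$.

Along $Z^\pm$ we have $g=1+\frac43\gamma+O_*(S^{-2})$. We integrate $dT=g\,dS$, taking the integral of the remainder from infinity. This defines
$$T^\pm(S)=S+\tfrac{4i}9\phi+O_*(S^{-1}).$$
For $\pm\operatorname{Im}T>-1$ and $|T|$ large, the inverse is
$$S^\pm(T)=T-\tfrac{4i}9c\,\nu T^{2/3}+O_*(T^{-1}).\tag{5.3}$$
Moreover, $\Delta T=-\int_S^\infty\Delta g\,dS$ and $\Delta g=(-\frac23+O_*(S^{-1}))\Delta\zeta$. Hence, for $T>0$,
$$\Delta S=T^{1/3}e^{-T}\left[-\tfrac23C_0+O(T^{-1})+\nu\,O(T^{2/3})\right].\tag{5.4}$$

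### 5.2 Hill's variables

Define $\xi,y$ by $q_1=\mu-1-ic\nu\xi$ and $q_2=c\nu y$. The Cartesian equations of motion are
$$\ddot q_1-2\dot q_2=\partial_{q_1}\Omega,\qquad \ddot q_2+2\dot q_1=\partial_{q_2}\Omega .$$
With $\mathsf q=q-(\mu-1,0)$, and up to a constant,
$$\Omega=\frac\mu{d_2}+\frac32\mathsf q_1^2+\Big(\mathsf q_1^3-\frac32\mathsf q_1\mathsf q_2^2\Big)+O(|\mathsf q|^4+|\mu||\mathsf q|^2).$$
In the time $T=it$, and modulo $\nu^2$, these equations become (2.7) with the terms
$$3ic\nu\big(\xi^2+\tfrac12y^2\big),\qquad -3ic\nu\,\xi y\tag{5.5}$$
added to the two right-hand sides. We only need that these are $i\nu$ times real polynomials.

By (2.1) and (2.3), the jets $Z^\pm$ yield the solutions $\xi^\pm(T)=\Xi^\pm(S^\pm(T))$ and $y^\pm(T)=Y^\pm(S^\pm(T))$, where
$$\Xi^\pm=\frac{\beta(x)}c\,S^{-1/3}\zeta^\pm+\frac{ic}2\nu S^{4/3},\qquad Y^\pm=S^{2/3}\Big(1-\frac c2x+\gamma\zeta^\pm\Big).\tag{5.6}$$

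For $T>0$, write
$$\Delta\xi=\Delta\Xi(S^+)+\big(\Xi^-(S^+)-\Xi^-(S^-)\big).$$
By (5.2) and (5.3), the first term equals
$$\tfrac29e^{-T}\big[C_0+\nu C_1+icC_0\nu T^{2/3}+O_*(T^{-1})\big].$$
We have $d\Xi^-/dS=\frac{2ic}3\nu S^{1/3}+O_*(S^{-4/3})$. So, by (5.4), the second term equals
$$\tfrac29e^{-T}\big[-2icC_0\nu T^{2/3}+O_*(T^{-1})\big].$$
Treating $y$ in the same way, we obtain
$$\begin{aligned}\Delta\xi&=\tfrac29e^{-T}\big[C_0+\nu C_1-icC_0\nu T^{2/3}+O_*(T^{-1})\big],\\ \Delta y&=e^{-T}\big[-\tfrac49C_0+O(T^{-1})+\nu\,O(T^{2/3})\big].\end{aligned}\tag{5.7}$$

### 5.3 Symmetries

Let $(\xi,y)$ now denote the order zero part of $(\xi^+,y^+)$. It solves (2.7). By item 4 of Proposition 2.2 and uniqueness, the order zero part of $(\xi^-,y^-)$ is $\big(\overline{\xi(\bar T)},\overline{y(\bar T)}\big)$. Hence $\Delta\xi^{(0)}=2i\operatorname{Im}\xi$ for $T>0$, and (5.7) shows that $C_0$ is imaginary.

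In the upper half-plane, define
$$\tilde\xi(T)=\frac1c\Big(\xi^{+,(1)}(T)+\overline{\xi^{-,(1)}(\bar T)}\Big),$$
and define $\tilde y$ likewise. The terms (5.5) cancel in this sum, so $(\tilde\xi,\tilde y)$ solves the linearization of (2.7) along $(\xi,y)$. The terms $\frac{ic}2T^{4/3}$ coming from (5.6) cancel as well. Therefore the four functions
$$T^{1/3}\xi,\qquad T^{-2/3}y,\qquad T^{-1/3}\tilde\xi,\qquad T^{-4/3}\tilde y\tag{5.8}$$
are bounded. The second tends to $1$ and the fourth to $-1$ at infinity.

These functions are real on the imaginary axis. Indeed, by item 3 of Proposition 2.2, the boundary value problem for $z_L^\pm$ is invariant under $(z,S,x)\mapsto(z^*,-\bar S,\bar x)$. By uniqueness, $\zeta$ and $g$ are real when $S$ is imaginary and $x$ is real, as are $\gamma$ and $\phi$. So for imaginary $S$, the jets $T^\pm/S$, $S^{1/3}\Xi^\pm$ and $S^{-2/3}Y^\pm$ have the form $a+bx$ with $a,b$ real. After inversion, $T^{1/3}\xi^\pm$ and $T^{-2/3}y^\pm$ have the form $a+b\nu T^{2/3}$ with $a,b$ real, which proves the claim.

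Since $icC_0$ is real, (5.7) gives, as $T\to+\infty$,
$$e^T\operatorname{Im}\xi\to\tfrac19\operatorname{Im}C_0,\qquad e^T\operatorname{Im}y\to-\tfrac29\operatorname{Im}C_0,\qquad e^T\operatorname{Im}\tilde\xi\to\tfrac2{9c}\operatorname{Im}C_1,\tag{5.9}$$
and $\operatorname{Im}\tilde y=O(T^{2/3}e^{-T})$.

### 5.4 Growth of the coefficients

We use a form of the classical Cauchy–Heine formula.

**Lemma 5.1.** *Let $f$ be bounded and holomorphic near $\{\operatorname{Im}T\ge0,\ |T|\ge T_0\}$, and real on the imaginary axis. Assume that $\operatorname{Im}f=(K+o(1))T^\alpha e^{-T}$ as $T\to+\infty$. Then $f\sim\sum_{n\geq0} f_nT^{-2n}$ in closed subsectors of the upper half-plane, and*
$$f_n=\Big(-\frac{2K}\pi+o(1)\Big)\Gamma(2n+\alpha).$$

*Proof.* We have $f(-\bar T)=\overline{f(T)}$. So the function $f(\sqrt p)$, $0<\arg p<2\pi$, has jump $2i\operatorname{Im}f$ across the positive axis. Cauchy's formula for $f(\sqrt p)/p$ on a keyhole contour gives
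$$f(T)=\frac{T^2}\pi\int_{T_0^2}^\infty\frac{\operatorname{Im}f(\sqrt p)}{p\,(p-T^2)}\,dp+f_{\mathrm{reg}}(T^2),$$
where $f_{\mathrm{reg}}$ is holomorphic for $|T|>T_0$, including at infinity. Expanding the kernel gives the asymptotic series, with
$$f_n=-\frac2\pi\int_{T_0}^\infty\operatorname{Im}f(T)\,T^{2n-1}dT+O(T_0^{2n}).$$
The estimate follows. ∎

We apply the lemma to the functions (5.8). The resulting series can be differentiated term by term, so they solve (2.7) and its linearization. By uniqueness they are (2.8) and (2.9).

Recall that $\Theta_0=-\frac23\operatorname{Im}C_0$ and $\operatorname{Re}\Theta_1=-\frac23\operatorname{Im}C_1$. From (5.9) we get
$$\frac{\xi_n}{\Gamma(2n+\frac13)}\to\frac{\Theta_0}{3\pi},\qquad \frac{y_n}{\Gamma(2n-\frac23)}\to\frac{2\Theta_0}{3\pi},\qquad \frac{\tilde\xi_n}{\Gamma(2n-\frac13)}\to\frac{2\operatorname{Re}\Theta_1}{3\pi c}.$$
Since $\eta_n=2(2n-\frac23)y_n-3\xi_n$, Theorem 2.6 follows. ∎

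## 6 Analysis of the formal solutions

This section proves Theorem 2.7. For formal series, $f\succeq\tilde f$ means that all coefficients of $f-\tilde f$ are nonnegative. The operator $D=-d/dT$ preserves this relation on series without positive powers of $T$.

In terms of $\eta=2y'-3\xi$, system (2.7) reads
$$\eta=D^2\eta+Q,\qquad Dy'=3\Phi+2D\eta,\qquad D\xi=2\Phi+D\eta,\tag{6.1}$$
where $Q=2D\Phi-w\Phi$. Expand $\Phi=\sum_{k\ge0}\Phi^{[k]}$, with
$$\Phi^{[k]}=mf_k\,y^{-2}w^{2k},\qquad f_k=\frac{(2k+1)!}{4^kk!^2},$$
and put $Q^{[k]}=2D\Phi^{[k]}-w\Phi^{[k]}$. Substituting $y'=\frac32\xi+\frac12\eta$ removes the negative sign:
$$Q^{[k]}=mf_k\left[(6k+5)\frac{\xi^{2k+1}}{y^{2k+3}}+(2k+2)\frac{\xi^{2k}\eta}{y^{2k+3}}+4k\frac{\xi^{2k-1}D\xi}{y^{2k+2}}\right].\tag{6.2}$$

### 6.1 Monotonicity

Write $\Phi=\sum_{n\ge0}\Phi_nT^{-4/3-2n}$ and $Q=\sum_{n\ge1}Q_nT^{-1/3-2n}$. The leading order of (6.1) holds exactly when $\eta_0=0$ and $\xi_0=\frac49$.

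For $n\ge1$, write $\Phi_n=2my_n+\Phi_n^\circ$. Both $\Phi_n^\circ$ and, by (6.2), $Q_n$ are polynomials with nonnegative coefficients in the $y_j,\xi_j,\eta_j$ with $j<n$. System (6.1) is the recursion
$$\begin{aligned}\eta_n&=(2n-\tfrac53)(2n-\tfrac23)\,\eta_{n-1}+Q_n,\\ (2n-1)(2n+\tfrac23)\,y_n&=3\Phi_n^\circ+2(2n+\tfrac13)\,\eta_n,\\ \xi_n&=\eta_n+2\Phi_n/(2n+\tfrac13).\end{aligned}$$
This proves existence and uniqueness of (2.8). It also shows that $y_n,\xi_n,\eta_n,Q_n>0$ for $n\ge1$. In particular,
$$\frac{\eta_n}{\Gamma(2n+\frac13)}=\sum_{j=1}^n\frac{Q_j}{\Gamma(2j+\frac13)}\tag{6.3}$$
is strictly increasing.

The first values are
$$\eta_1=\tfrac{40}{243},\qquad y_1=\tfrac{76}{243},\qquad \Phi_1=\tfrac{224}{243}m,\qquad \xi_1=\tfrac{488}{2187}.$$
From $\eta=\xi''-w\Phi$ we then get $\eta_2=\frac{70}9\xi_1-\frac{1688}{2187}m=\frac{99104}{59049}$. With $\Gamma(\frac13)=2.67893\ldots$, this gives the two terms stated in Theorem 2.7.

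### 6.2 Two derivative inequalities

Put $B=T^{2/3}\Phi^{[0]}=m\,(T^{2/3}/y)\,y^{-1}$. We now know that
$$D\xi\succeq0,\qquad D(T^{2/3}/y)\succeq0,\qquad D(1/y)=y'/y^2\succeq\tfrac32\,w/y .$$
By the product rule,
$$D(w^j\Phi^{[0]})\succeq\tfrac32(j+2)\,w^{j+1}\Phi^{[0]},\qquad D(w^jB)\succeq\tfrac32(j+1)\,w^{j+1}B .$$
Iterating these inequalities gives
$$\Phi^{[k]}\preceq\frac{D^{2k}\Phi^{[0]}}{9^kk!^2},\qquad T^{2/3}\Phi^{[k]}\preceq e_kD^{2k}B,\qquad e_k=\frac{2k+1}{9^kk!^2}.\tag{6.4}$$

### 6.3 The upper bound

Fix $n\ge1$ and $\vartheta\in[0,1]$. For a series $\sum a_jT^{-2j}\succeq0$, put
$$\Big\|\sum a_jT^{-2j}\Big\|=\sum_{j\le n}a_j\vartheta^j\frac{\Gamma(\frac43)}{\Gamma(2j+\frac43)} .$$
Let $\mathsf Y=\sum_{j\geq1} y_jT^{-2j}$, $\mathsf a=\|\mathsf Y\|$ and $\mathsf p=\|T^{4/3}\Phi/m\|$. We bound each of $\mathsf a$ and $\mathsf p$ in terms of the other.

We have $Q_j\le2(2j-\frac23)\Phi_{j-1}$ and $Q_1=\frac{20}9m$. So (6.3) gives
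$$\frac{\eta_j}{\Gamma(2j+\frac13)}\le2\sum_{i<j}\frac{\Phi_i}{\Gamma(2i+\frac43)}-\frac m{3\Gamma(\frac43)} .\tag{6.5}$$
For $j\geq2$, insert this into $(2j-\frac23)(2j+\frac13)y_j=3\Phi_j+2(2j+\frac13)\eta_j$, and use
$$\sum_{j\ge2}\frac1{(2j-\frac23)(2j+\frac13)}\le\sum_{j\ge2}\frac1{(2j-\frac76)(2j+\frac56)}=\frac3{17}.$$
Adding the term $j=1$, we obtain
$$\mathsf a\le\tfrac{19}{189}+\tfrac3{17}\,m\,\big(4\mathsf p-\tfrac23\big).$$

For $i,j\ge1$,
$$\frac{\Gamma(2i+\frac43)\Gamma(2j+\frac43)}{\Gamma(\frac43)\Gamma(2i+2j+\frac43)}\le\frac{14}{65}<\frac14,$$
so $\|\mathsf Y^k\|\le4^{1-k}\mathsf a^k$. Also, the operator $T^{4/3}D^2T^{-4/3}$ does not increase $\|\cdot\|$. Since $\sum_k9^{-k}k!^{-2}<1.115$, the first inequality in (6.4) gives
$$\mathsf p\le1.115\,\|(1-\mathsf Y)^{-2}\|\le1.115\Big(1+\sum_{k\ge1}(k+1)4^{1-k}\mathsf a^k\Big).$$

If $\mathsf p\le1.6$, these two bounds give $\mathsf a<0.176$ and then $\mathsf p<1.54$. Now $\mathsf p$ is continuous in $\vartheta$ and equals $1$ at $\vartheta=0$. Hence $\mathsf p<1.54$ at $\vartheta=1$, for every $n$. By (6.5),
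$$\frac{3\pi\eta_n}{\Gamma(2n+\frac13)}\le\frac{3\pi m}{\Gamma(\frac43)}\Big(3.08-\frac13\Big)=2.147\ldots$$

### 6.4 The variational equation

Let $\tilde\eta=2\tilde y'-3\tilde\xi=\sum_n\tilde\eta_nT^{1/3-2n}$. Let $\tilde\Phi$ and $\tilde Q$ be the variations of $\Phi$ and $Q$, the latter computed from (6.2). The linearization of (6.1) is
$$\tilde\eta=\sum_{j\ge0}D^{2j}\tilde Q,\qquad D\tilde y'=3\tilde\Phi+2D\tilde\eta,\qquad D\tilde\xi=2\tilde\Phi+D\tilde\eta .$$
Its leading order holds exactly when $\tilde\eta_0=0$ and $\tilde\xi_0=-\frac89$.

Fix $n\ge1$. Let $\tilde\Phi^<$ and $\tilde Q^<$ be the variations computed using only the terms of $\tilde y,\tilde\xi,\tilde\eta$ of index less than $n$. Then $\tilde\eta_n$ is the coefficient of $T^{1/3-2n}$ in $\sum_jD^{2j}\tilde Q^<$. If $\varphi_n$ denotes the coefficient of $T^{-2/3-2n}$ in $\tilde\Phi^<$, then
$$\begin{aligned}2n(2n-\tfrac53)\,\tilde y_n&=3\varphi_n+2(2n-\tfrac13)\,\tilde\eta_n,\\ (2n-\tfrac13)\,\tilde\xi_n&=2\varphi_n+4m\tilde y_n+(2n-\tfrac13)\,\tilde\eta_n .\end{aligned}\tag{6.6}$$
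This proves existence and uniqueness of (2.9).

Assume inductively that $\tilde y_j,\tilde\xi_j,\tilde\eta_j\ge0$ for $1\le j<n$. The truncated variations of the four factors appearing in (6.2) then satisfy:

- that of $1/y$ is $\succeq T^{4/3}/y^2\succeq T^{2/3}/y$;
- that of $\xi$ is $\succeq-\frac89T^{1/3}\succeq-2T^{2/3}\xi$;
- those of $\eta$ and $D\xi$ are $\succeq0$.

Let $P$ be $y^{-i}\xi^j$, possibly multiplied by $\eta$ or $D\xi$. By the product rule, its truncated variation is $\succeq(i-2j)T^{2/3}P$. Hence
$$\tilde\Phi^<\succeq\sum_{k\ge0}(2-2k)\,T^{2/3}\Phi^{[k]},\qquad \tilde Q^<\succeq\sum_{k\ge0}(1-2k)\,T^{2/3}Q^{[k]} .\tag{6.7}$$

We now absorb the negative terms. By (6.2), $Q^{[0]}\succeq\frac53D\Phi^{[0]}$, so $T^{2/3}Q^{[0]}\succeq\frac53DB$. For $k\ge1$ we have $Q^{[k]}\preceq2D\Phi^{[k]}$, and $\Phi^{[k]}$ contains only powers $T^{-\alpha}$ with $\alpha\ge\frac{10}3$. For these exponents $\alpha/(\alpha-\frac23)\le\frac54$. Thus (6.4) gives
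$$T^{2/3}Q^{[k]}\preceq\tfrac52D\big(T^{2/3}\Phi^{[k]}\big)\preceq\tfrac52e_kD^{2k+1}B .$$
Since $\sum_{k\ge1}(2k-1)e_k=\frac13+\frac{15}{324}+\frac{35}{26244}+\dots<\frac25$, it follows that
$$\sum_{j\ge0}D^{2j}\tilde Q^<\succeq\Big(\frac53-\frac52\cdot\frac25\Big)\sum_{j\ge0}D^{2j+1}B=\frac23\sum_{j\ge0}D^{2j+1}B .\tag{6.8}$$

Let $b_n$ be the coefficient of $T^{-2/3-2n}$ in $\sum_{k\ge1}D^{2k}B$. Because $B\succeq mT^{-2/3}$,
$$b_n\ge m\,\Gamma(2n+\tfrac23)/\Gamma(\tfrac23).$$
By (6.8), $(2n-\frac13)\tilde\eta_n\ge\frac23b_n$. By (6.4), (6.7) and $\max_k(2k-2)e_k=\frac5{162}<\frac1{30}$, we have $\varphi_n\ge-\frac1{30}b_n$.

The first equation in (6.6) now gives $\tilde y_n>0$, and the second gives
$$(2n-\tfrac13)\,\tilde\xi_n\ge\Big(\frac23-\frac1{15}\Big)b_n\ge\frac2{45}\,\frac{\Gamma(2n+\frac23)}{\Gamma(\frac23)} .$$
This closes the induction and proves Theorem 2.7. Together with Theorem 2.6 and Section 4.4, it completes the proof of Theorem 1.1. ∎

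## Bibliography

- [BCGG23] I. Baldomá, M. J. Capiński, M. Giralt, M. Guardia. Breakdown of homoclinic orbits to $L_3$: Nonvanishing of the Stokes constant. arXiv:2312.13138.
- [BGG22] I. Baldomá, M. Giralt, M. Guardia. Breakdown of homoclinic orbits to $L_3$ in the RPC3BP (I). Complex singularities and the inner equation. *Adv. Math.* 408 (2022); arXiv:2107.09942.
- [BGG23a] I. Baldomá, M. Giralt, M. Guardia. Breakdown of homoclinic orbits to $L_3$ in the RPC3BP (II). An asymptotic formula. *Adv. Math.* 430 (2023); arXiv:2107.09941.
- [BGG23b] I. Baldomá, M. Giralt, M. Guardia. Coorbital homoclinic and chaotic dynamics in the Restricted 3-Body Problem. arXiv:2312.13819.
- [Gel99] V. Gelfreich. A proof of the exponentially small transversality of the separatrices for the standard map. *Comm. Math. Phys.* 201 (1999).
- [GLS94] V. Gelfreich, V. Lazutkin, N. Svanidze. A refined formula for the separatrix splitting for the standard map. *Physica D* 71 (1994).
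- [GS01] V. Gelfreich, D. Sauzin. Borel summation and splitting of separatrices for the Hénon map. *Ann. Inst. Fourier* 51 (2001).
- [HKSW16] M. Hayes, T. Kaper, P. Szmolyan, M. Wechselberger. Geometric desingularization of degenerate singularities in the presence of fast rotation: a new proof of known results for slow passage through Hopf bifurcations. *Indag. Math.* 27 (2016).
- [HM93] V. Hakim, K. Mallick. Exponentially small splitting of separatrices, matching in the complex plane and Borel summation. *Nonlinearity* 6 (1993).
- [HP86] M. Hénon, J.-M. Petit. Series expansions for encounter-type solutions of Hill's problem. *Celestial Mech.* 38 (1986).
- [Laz84] V. F. Lazutkin. Splitting of separatrices for the Chirikov standard map. VINITI preprint, 1984.
- [SSST13] C. Simó, P. Sousa-Silva, M. Terra. Practical stability domains near $L_{4,5}$ in the restricted three-body problem: some preliminary facts. In *Progress and Challenges in Dynamical Systems*, Springer, 2013.
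- [Sur94] Yu. B. Suris. On the complex separatrices of some standard-like maps. *Nonlinearity* 7 (1994).
- [Sze67] V. Szebehely. *Theory of Orbits*. Academic Press, 1967.
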